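# A short proof of the dimension-free Bernstein inequality for self-normalised martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the dimension-free Bernstein-type inequality of Akhavan, Shidani, Ayoub and Janz, with smaller constants and for every positive regulariser. The proof averages the exact exponential martingale against one Gaussian, bounds the average from below by Taylor's theorem, and evaluates the result at one point. The same average also gives a radius in terms of the information gain of the predictable quadratic variation.

## 1 Introduction

Fix a filtered probability space $(\Omega,\mathcal F,(\mathcal F_n)_{n\ge0},\mathbb P)$ and a real separable Hilbert space $\mathcal H$. The data are predictable vectors $X_1,X_2,\dots$ in $\mathcal H$ and adapted scalars $Y_1,Y_2,\dots$ such that, almost surely,
$$
\|X_j\|\le1,\qquad |Y_j|\le1,\qquad \mathbb E[Y_j\mid\mathcal F_{j-1}]=0 .
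$$
With $\sigma_j^2=\mathbb E[Y_j^2\mid\mathcal F_{j-1}]$, put
$$
M_n=\sum_{j=1}^nY_jX_j,\qquad Q_n=\sum_{j=1}^n\sigma_j^2\,X_j\otimes X_j,\qquad V_n=\sum_{j=1}^nX_j\otimes X_j .
$$
The quantity to be bounded, at all times at once, is
$$
Z_n(\rho)=\|(Q_n+\rho I)^{-1/2}M_n\|,\qquad\rho>0 .
$$
Akhavan et al. (2025) bound it with no reference to the dimension of $\mathcal H$. We show that their theorem can be proved almost as quickly as its classical sub-Gaussian counterpart. The only martingale theorem we use is Ville's inequality (Ville, 1939): a nonnegative martingale started at one ever exceeds $e^y$ with probability at most $e^{-y}$.

## 2 Concentration result

For a positive finite-rank operator $A$, denote its information gain by $\gamma(A)=\frac12\log\det(I+A)$. The main theorem of Akhavan et al. (2025) asserts that, for $\rho\ge1$ and $y>0$,
$$
\mathbb P\Big\{\exists n\ge1:\ Z_n(\rho)>\sqrt\rho+\frac{78\gamma(\rho^{-1}V_n)+4y}{\sqrt\rho}+\sqrt{18\gamma(\rho^{-1}V_n)+6y}\Big\}\le2e^{-y}. \tag{1}
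$$
We prove the following statement. It has a smaller radius and a smaller failure probability, and so implies (1).

**Theorem 1 (Fixed $\rho$).** *For all $\rho>0$ and $y>0$,*
$$
\mathbb P\Big\{\exists n\ge1:\ Z_n(\rho)>\sqrt\rho+\frac{\gamma(\rho^{-1}V_n)+y}{\sqrt\rho}\Big\}\le e^{-y}.
$$

Their adaptive bound, at the data-dependent level $\gamma_n^\star=\inf\{\rho\ge1:\rho\ge\gamma(\rho^{-1}V_n)\}$, follows by a union bound. The $\log\log n$ term in their statement is not needed.

**Corollary 2 (Adaptive $\rho$).** *For all $y>0$,*
$$
\mathbb P\Big\{\exists n\ge1:\ Z_n(\gamma_n^\star)>5\sqrt{\gamma_n^\star}+\frac{2y}{\sqrt{\gamma_n^\star}}\Big\}\le e^{-y}.
$$

Changing a single step of the proof gives either of two refinements. Neither is used for Theorem 1.

**Proposition 3 (Refinements).** *Let $y>0$. Each of the following holds for all $n\ge1$ simultaneously, with probability at least $1-e^{-y}$.*

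*(a) For fixed $\rho>0$, with $L_n=\gamma(\rho^{-1}V_n)+y$,*
$$
Z_n(\rho)\le\sqrt{2L_n}+\frac{L_n}{3\sqrt\rho}.
$$

*(b) For fixed $\rho\ge1$,*
$$
Z_n(\rho)\le\sqrt\rho+\frac{8\gamma(\rho^{-1}Q_n)+2y}{\sqrt\rho}.
$$

Corollary 2 and Proposition 3 are proved in the appendices. The proof of Theorem 1 is given here in full.

### 2.1 Proof of Theorem 1

We may assume that $\mathcal H=\mathbb R^d$. Indeed, project each $X_j$ onto the first $d$ vectors of a fixed orthonormal basis, which preserves the hypotheses. For each $n$, the projected versions of $Z_n(\rho)$ and $\gamma(\rho^{-1}V_n)$ converge pathwise to the original ones as $d\to\infty$. The event in the theorem is defined by a strict inequality, so any outcome in it lies in the projected events for all large $d$. Fatou's lemma then transfers the bound.

Let $\psi_j(u)=\log\mathbb E[e^{uY_j}\mid\mathcal F_{j-1}]$, computed from a regular conditional law of $Y_j$. Almost surely,
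$$
0\le\psi_j''(u)\le1\quad\text{for all }u\in\mathbb R,\qquad\qquad\psi_j(u)\le\sigma_j^2u^2\quad\text{for }|u|\le1. \tag{2}
$$
The first bound holds because $\psi_j''(u)$ is the variance of an exponentially tilted law, which is still supported in $[-1,1]$. The second follows from $e^x\le1+x+x^2$ for $|x|\le1$, the centring of $Y_j$, and $\log(1+x)\le x$. Define
$$
F_n(\theta)=\langle\theta,M_n\rangle-\sum_{j=1}^n\psi_j(\langle\theta,X_j\rangle)-\frac\rho2\|\theta\|^2,
\qquad
W_n=\Big(\frac{\rho}{2\pi}\Big)^{d/2}\int_{\mathbb R^d}e^{F_n(\theta)}\,d\theta .
$$

*Step 1: the integral is small.* Since $X_j$ is predictable, $\exp\{\langle\theta,X_j\rangle Y_j-\psi_j(\langle\theta,X_j\rangle)\}$ has conditional mean one given $\mathcal F_{j-1}$. Thus $e^{F_n(\theta)}$ is a martingale for each $\theta$. By Tonelli's theorem, $W_n$ is a nonnegative martingale with $W_0=1$. By Ville's inequality, with probability at least $1-e^{-y}$,
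$$
W_n\le e^y\quad\text{for all }n. \tag{3}
$$
The rest of the proof is deterministic. Fix $n$ and an outcome for which (2) and (3) hold.

*Step 2: the integral controls the maximum.* The first bound in (2) gives
$$
\rho I\preceq-\nabla^2F_n\preceq V_n+\rho I\quad\text{on all of }\mathbb R^d .
$$
Hence $F_n$ has a maximiser $\hat\theta$. Its gradient vanishes there, so Taylor's theorem gives
$$
F_n(\hat\theta+x)\ge F_n(\hat\theta)-\tfrac12\langle x,(V_n+\rho I)x\rangle\quad\text{for all }x\in\mathbb R^d .
$$
Exponentiating and integrating over $x$ yields $W_n\ge e^{F_n(\hat\theta)}\det(I+\rho^{-1}V_n)^{-1/2}$. Together with (3),
$$
\max_\theta F_n(\theta)\le\gamma(\rho^{-1}V_n)+y. \tag{4}
$$

*Step 3: the maximum controls $Z_n(\rho)$.* Write $H=Q_n+\rho I$ and $Z=Z_n(\rho)$. We may assume $Z>0$. Take
$$
\theta_0=\frac{\sqrt\rho}{Z}H^{-1}M_n,\qquad\text{so that}\qquad\langle\theta_0,M_n\rangle=\sqrt\rho\,Z,\qquad\langle\theta_0,H\theta_0\rangle=\rho. \tag{5}
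$$
As $H\succeq\rho I$, we have $\|\theta_0\|\le1$. The second bound in (2) therefore applies at every $\langle\theta_0,X_j\rangle$, and
$$
F_n(\theta_0)\ge\sqrt\rho\,Z-\langle\theta_0,Q_n\theta_0\rangle-\frac\rho2\|\theta_0\|^2\ge\sqrt\rho\,Z-\rho .
$$
By (4), $\sqrt\rho\,Z-\rho\le\gamma(\rho^{-1}V_n)+y$. Dividing by $\sqrt\rho$ proves the theorem. $\qquad\blacksquare$

### 2.2 Comparison with existing proofs

The proof is short because of the order of its steps. Faury et al. (2020) replace $\psi_j(u)$ by $\sigma_j^2u^2$ *before* integrating. That replacement is valid only for bounded $u$, so their Gaussian must be restricted to a ball, and the restriction costs a term $d\log2$. We integrate first and use the variance bound afterwards, at the single point $\theta_0$. The integral itself needs only $\psi_j''\le1$, which holds everywhere. This also explains the shape of (1): the global curvature bound puts $V_n$ in the information gain, and the local variance bound puts $Q_n$ in the normalisation.

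The existing proofs deal with the dimension in other ways.

- Akhavan et al. (2025) split the martingale by an online spectral truncation. They treat the head by extending the inequality of Faury et al. to predictably growing subspaces, and the tail by the sub-Gaussian inequality of Abbasi-Yadkori (2013). Operator and determinant comparisons then reassemble the pieces. Our proof uses neither inequality and no decomposition.
- Metelli et al. (2025) track $Z_n(\rho)$ through Sherman–Morrison updates and combine Freedman's inequality with stitching. Our proof has no recursion and no union bound.
- Janz (2026) shows that $\exp\{\rho h(Z_n(\rho)/\sqrt\rho)-\gamma(\rho^{-1}Q_n)\}$ is a supermartingale, where $h(u)=(1+u)\log(1+u)-u$. The argument starts from a second-order expansion of this potential for infinitesimal increments. It reaches bounded increments through a scalar inequality for $h$ and convexity along an interpolation of covariances. In our proof no such one-step estimate is needed, since the martingale property holds by the definition of $\psi_j$.

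The theorem of Janz (2026) is stronger than Theorem 1 and Proposition 3. It gives the radius in Proposition 3(a) with $Q_n$ in place of $V_n$, covers general bounded increments, and yields bounds simultaneous in $\rho$. We do not recover it. Our contribution is the proof, and we claim no new rate.

Two other approaches give related bounds. Chugg and Ramdas (2025) use a variational argument with uniform distributions on ellipsoids, and work in finite dimensions. Martinez-Taboada et al. (2025) obtain a short Hilbert-space proof from an inequality of Pinelis, but normalise by $V_n$ rather than $Q_n$, so their result does not give (1).

### 2.3 Related work

Each ingredient above has a precedent. Step 1 is the method of mixtures (Robbins and Siegmund, 1970; de la Peña et al., 2004), in the Gaussian form used by Abbasi-Yadkori et al. (2011). Step 2 is the log-determinant regret bound for Bayesian prediction under a log-likelihood of bounded curvature, due to Kakade and Ng (2004) and extended to Gaussian processes by Seeger et al. (2008). Combining a likelihood mixture with a bound of this kind is a known way to build confidence sets in parametric models; see Chowdhury et al. (2023), Kirschner et al. (2025) and, closest to Steps 1 and 2, Clerico et al. (2025). The test point in Step 3 is, up to scaling, that of Faury et al. (2020).

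What we add is the observation that these pieces prove (1) with no parametric model. The unknown conditional law of $Y_j$ generates its own exponential family, boundedness controls the curvature of that family, and the family disappears from the final bound.

## 3 Application to logistic regression and bandits

The logistic confidence sequences and regret bounds of Akhavan et al. (2025) take as input a nondecreasing radius $\beta_n(\rho,y)$ that bounds $Z_n(\rho)$ for all $n$ with probability at least $1-Ce^{-y}$. Their noise variables are the centred residuals of $[0,1]$-valued responses, which satisfy our hypotheses. Since $\gamma(\rho^{-1}V_n)$ and $\gamma(\rho^{-1}Q_n)$ are nondecreasing in $n$, each radius in Theorem 1 and Proposition 3 is a valid input with $C=1$. Their reductions need no change.

## Appendix A. Adaptive regulariser (proof of Corollary 2)

For each integer $k\ge1$, apply Theorem 1 with $\rho=k$ and with $y+k$ in place of $y$. Since $\sum_{k\ge1}e^{-k}<1$, with probability at least $1-e^{-y}$,
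$$
Z_n(k)\le2\sqrt k+\frac{\gamma(k^{-1}V_n)+y}{\sqrt k}\qquad\text{for all }n,k\ge1 .
$$
Fix $n$, and let $r=\gamma_n^\star$ and $k=\lfloor r\rfloor$, so that $r/2\le k\le r$. By continuity, $\gamma(r^{-1}V_n)\le r$. Applying $\log(1+2x)\le2\log(1+x)$ to each eigenvalue of $r^{-1}V_n$ gives $\gamma(k^{-1}V_n)\le2r$. As $Z_n(\rho)$ is nonincreasing in $\rho$,
$$
Z_n(r)\le Z_n(k)\le(2+2\sqrt2)\sqrt r+\frac{\sqrt2\,y}{\sqrt r}\le5\sqrt r+\frac{2y}{\sqrt r}.\qquad\blacksquare
$$

## Appendix B. Rescaling the test point (proof of Proposition 3(a))

Only Step 3 changes. As in Section 2.1, take $\mathcal H=\mathbb R^d$, work on the event (3), and assume $Z>0$.

Let $0<\lambda<3$ and $c=1/(2(1-\lambda/3))$, noting that $c\ge\frac12$. Since $k!\ge2\cdot3^{k-2}$ for $k\ge2$, we have $e^x\le1+x+cx^2$ for $|x|\le\lambda$. Hence $\psi_j(u)\le c\,\sigma_j^2u^2$ for $|u|\le\lambda$. By (4) and (5),
$$
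L_n\ge F_n(\lambda\theta_0)\ge\lambda\sqrt\rho\,Z-c\lambda^2\rho .
$$
This holds pathwise for every $\lambda\in(0,3)$. Put $t=\sqrt{2L_n/\rho}$ and choose $\lambda$ by $1/\lambda=1/t+1/3$. Then $c\lambda=t/2$, and
$$
\frac Z{\sqrt\rho}\le\frac{t^2}{2\lambda}+\frac t2=t+\frac{t^2}6 .
$$
Multiplying by $\sqrt\rho$ gives the claim. $\qquad\blacksquare$

## Appendix C. Variance-weighted information gain (proof of Proposition 3(b))

Here Jensen's inequality replaces Taylor's theorem, as is usual in variational arguments. The projection argument of Section 2.1 applies equally to $\gamma(\rho^{-1}Q_n)$. So again take $\mathcal H=\mathbb R^d$, fix $n$ and an outcome in the event (3), and assume $Z>0$.

Write $\Gamma=\gamma(\rho^{-1}Q_n)$ and $m=\theta_0/2$. Let $\mathbb E_\xi$ denote integration over $\xi\sim N(0,H^{-1})$, with the outcome held fixed. A change of variables gives
$$
W_n=e^{-\Gamma}\,\mathbb E_\xi\exp\big\{F_n(m+\xi)+\tfrac12\langle\xi,H\xi\rangle\big\}.
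$$
Set $a_j=\langle m,X_j\rangle$ and $s_j^2=\langle X_j,H^{-1}X_j\rangle$, and let $T=\sum_{j\le n}\sigma_j^2s_j^2=\operatorname{tr}(Q_nH^{-1})$. By (3) and Jensen's inequality,
$$
y\ge-\Gamma+\langle m,M_n\rangle-\frac\rho2\|m\|^2+\frac T2-\sum_{j=1}^n\mathbb E_\xi\,\psi_j\big(a_j+\langle\xi,X_j\rangle\big). \tag{6}
$$

Expanding the exponential and using $|Y_j|\le1$ shows that, for every real $u$,
$$
\psi_j(u)\le\sigma_j^2\big(e^{|u|}-1-|u|\big)\le2\sigma_j^2(\cosh u-1).
$$
We have $|a_j|\le1$ and $s_j^2\le1/\rho\le1$. Since $e^x\le1+2x$ on $[0,1]$,
$$
\mathbb E_\xi\cosh\big(a_j+\langle\xi,X_j\rangle\big)=e^{s_j^2/2}\cosh a_j\le e^{(a_j^2+s_j^2)/2}\le1+a_j^2+s_j^2 .
$$
The sum in (6) is therefore at most $2\langle m,Q_nm\rangle+2T$.

Finally, applying $x/(1+x)\le\log(1+x)$ to the eigenvalues of $\rho^{-1}Q_n$ gives $T\le2\Gamma$. Substituting into (6) and using (5),
$$
y\ge\langle m,M_n\rangle-2\langle m,Hm\rangle-4\Gamma=\tfrac12\sqrt\rho\,Z-\tfrac12\rho-4\Gamma,
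$$
which rearranges to the claim. $\qquad\blacksquare$
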